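# Groups, graphs, and schemes: universality for zeta functions of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local zeta functions of nilpotent groups are known to be governed by $p$-adic integrals and by point counts on schemes. We prove converse statements. To each projective scheme we attach a group scheme of nilpotency class 2. Over every compact discrete valuation ring, its class counting, representation, and normal zeta functions are explicit affine functions of the Igusa series of the scheme.

We then consider graphical groups, whose class counting zeta functions are uniform by a theorem of Rossmann and Voll. Their subgroup, normal, and representation zeta functions turn out to be as wild as possible: each of these three families spans the space of all formulae of Denef type. We also extend a theorem of Belkale and Brosnan to arbitrary and to alternating matrices with prescribed zeros.

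## 1 Introduction

This article determines how much arithmetic geometry can be encoded in counting problems for nilpotent groups. We first summarise the results; definitions and precise statements follow.

Theorem A shows that the numbers of points of an arbitrary projective scheme, over all finite quotients of a compact discrete valuation ring (DVR), are recorded exactly by the zeta functions of a single group scheme of class 2. As a consequence, rationality of class counting zeta functions in positive characteristic is equivalent to Igusa's rationality problem.

Theorem B is a converse to the structure theorem of du Sautoy and Grunewald. The expressions that their theorem allows for a local zeta function are precisely the linear combinations of subgroup zeta functions of graphical groups. The same holds for normal and for representation zeta functions. Among the four standard counting problems for graphical groups, the one studied by Rossmann and Voll [RV24] is therefore the only tame one.

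Theorems C and D concern finite fields. They settle a question from [RV24] on matrices with support constraints and confirm a suspicion from [Ros22] on characters of graphical groups.

### 1.1 Zeta functions of groups of class 2

**Group schemes.** Let $R$ be a commutative ring. Let $L_1$ and $C$ be free $R$-modules of finite rank, with $d=\operatorname{rk}L_1$, and let $\beta\colon L_1\times L_1\to C$ be bilinear. For an $R$-algebra $S$, let $\mathbf G(S)$ be the set $(L_1\oplus C)\otimes S$ with multiplication
$$(u,c)(u',c')=(u+u',\,c+c'+\beta(u,u')).$$
Commutators are given by $[u,u']=\beta(u,u')-\beta(u',u)$, and this bracket makes $L=L_1\oplus C$ a Lie algebra. We call $\mathbf G$ a *Baer group scheme*; cf. [RV24, §2.4].

**Four zeta functions.** Let $\mathfrak O$ be a compact DVR which is an $R$-algebra. Write $\mathfrak P$ for its maximal ideal, $q$ for the size of its residue field, $\mathfrak O_k=\mathfrak O/\mathfrak P^k$, and $t=q^{-s}$.

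- The *class counting* zeta function is $\zeta^{\mathrm{cc}}=\sum_{N\ge0}\mathrm k(\mathbf G(\mathfrak O_N))\,t^N$, where $\mathrm k$ denotes the number of conjugacy classes.
- The *representation* zeta function is $\zeta^{\mathrm{irr}}=\sum_\chi\chi(1)^{-s}$. The sum runs over the continuous irreducible characters of $\mathbf G(\mathfrak O)$, up to twisting by linear characters.
- The *subgroup* and *normal* zeta functions $\zeta^{\le}$ and $\zeta^{\lhd}$ enumerate the $\mathfrak O$-subalgebras and the ideals of $L\otimes\mathfrak O$ by index. For $\mathfrak O=\mathbf Z_p$, they count the open subgroups and open normal subgroups of $\mathbf G(\mathbf Z_p)$; see Lemma 2.2.

For $R=\mathbf Z$ and $\mathfrak O=\mathbf Z_p$, these are the Euler factors of the usual global zeta functions. Their study goes back to [GSS88].

**Denef families.** A *Denef family* is a function of the prime $p$ of the form
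$$p\mapsto\sum_{i=1}^l \#Y_i(\mathbf F_p)\,W_i(p,p^{-s}),$$
where the $Y_i$ are schemes of finite type over $\mathbf Z$ and $W_i\in\mathbf Q(X,T)$. We identify families that agree for almost all $p$. They form a $\mathbf Q(X,T)$-vector space $\mathcal D$. The multiples of $1$ are called *uniform*.

For $\mathbf G$ over $\mathbf Z$, each of the four zeta functions over $\mathbf Z_p$ is a Denef family. This is proved in [dSG00] for $\zeta^\le$ and $\zeta^\lhd$, in [Vol10, SV14] for $\zeta^{\mathrm{irr}}$, and in [Ros18] for $\zeta^{\mathrm{cc}}$.

**Which schemes occur?** Du Sautoy [dS01] found an elliptic curve in the zeta functions of a nilpotent group. Voll [Vol05] computed normal zeta functions in terms of smooth Pfaffian hypersurfaces without lines. Non-polynomial class numbers of pattern groups appear in [HP11], and non-polynomial ideal counts in free nilpotent Lie rings appear in [dSL26].

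The closest precursor of Theorem A is due to Rossmann [Ros24]. For each scheme $Y$ and each $n$, he expressed $\#Y(\mathbf F_q)$ *modulo* $q^n$ in terms of class numbers of finitely many unipotent groups. How erratic Euler factors of class counting zeta functions can be is left open in [RV24, §1.3].

### 1.2 Graphs and support constraints

**Tameness.** Let $\Gamma$ be a simple graph with ordered vertex set. Take $L_1$ and $C$ to be free on its vertices and on its edges. For vertices $v,w$, let $\beta(v,w)$ be the edge $vw$ if $v<w$ are adjacent, and $0$ otherwise. This defines the *graphical group scheme* $\mathbf G_\Gamma$. By [RV24, Corollary B], its class counting zeta function is uniform.

**Wildness.** Let $\mathcal A=\mathbf Z[X^{\pm1},(X^i-1)^{-1}:i\ge1]$. We call a family of functions of the prime power $q$ *universal* if, for every scheme $Y$ of finite type over $\mathbf Z$, the function $\#Y(\mathbf F_q)$ is an $\mathcal A$-linear combination of members of the family. Here $X$ acts as $q$.

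Belkale and Brosnan [BB03] showed that the numbers of invertible *symmetric* matrices with prescribed zeros are universal. For matrices without symmetry, there are polynomiality results for special patterns [KLM14] and a non-polynomial example of Stembridge [Ste98]. Universality for arbitrary and for alternating matrices is recorded as unknown in [RV24, §1.1].

Let $\mathrm{ch}_k(\Gamma;q)$ be the number of irreducible characters of $\mathbf G_\Gamma(\mathbf F_q)$ of degree $q^k$. Rossmann [Ros22, Question 1.10] asked how it depends on $q$.

### 1.3 Results I: Igusa series

The *Igusa series* of a projective scheme $V$ over $\mathfrak O$ is
$$P_V(T)=\sum_{k\ge1}\#V(\mathfrak O_k)\,T^k.$$
It carries the same information as Igusa's local zeta function of a homogeneous ideal defining $V$.

**Theorem A (Igusa series as zeta functions of groups).** *Let $n\ge2$, and let $V\subset\mathbf P^{n-1}_R$ be defined by finitely many homogeneous polynomials. There exist a Baer group scheme $\mathbf G$ over $R$, an integer $a\ge2$, and $U,U'\in\mathbf Q(X,T)$ with $U'(X,0)=1$ such that the following hold over every compact DVR $\mathfrak O$ which is an $R$-algebra:*

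$$\text{(i)}\quad \zeta^{\mathrm{cc}}=\frac{1-q^{d-2a}t+(1-q^{-1})(1-q^{-2})\,P_V(q^{d-2a+3}t)}{(1-q^dt)(1-q^{d-2a+n}t)},$$

$$\text{(ii)}\quad \zeta^{\mathrm{irr}}=\frac{1-t^a+(1-q^{-1})(1-t)\,P_V(qt^{a-1})}{1-q^nt^a},$$

$$\text{(iii)}\quad \zeta^{\lhd}=U(q,t)+U'(q,t)\,P_V(q^dt^{2a-1}).$$

The scheme $V$ may be singular or non-reduced, and no characteristic is excluded. The coefficient of $t$ in (i) already gives an exact, single-group form of the result of [Ros24]:
$$\mathrm k(\mathbf G(\mathbf F_q))=q^d+q^{d-2a}\bigl(q^n-1+(q-1)(q^2-1)\,\#V(\mathbf F_q)\bigr).$$

**Corollary 1.1.** *For a compact DVR $\mathfrak O$, the following are equivalent.*

*(a) For every polynomial $f\in\mathfrak O[x_1,\dots,x_n]$, the series $\sum_k\#\{x\in\mathfrak O_k^n:f(x)=0\}\,T^k$ is rational.*

*(b) For every Baer group scheme over $\mathfrak O$, the function $\zeta^{\mathrm{cc}}$ is rational in $t$.*

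*Both follow if all $\zeta^{\mathrm{irr}}$, or all $\zeta^\lhd$, are rational in $t$.*

In characteristic zero, (a) is Igusa's theorem [Igu00]. In positive characteristic it is, to our knowledge, open.

**Ingredients of the proof.** We present a twist of $\mathcal O_V$ by a matrix of linear forms built from the Veronese embedding. This device is familiar from Reineke's proof [Rei13] that every projective variety is a quiver Grassmannian. Counting normal subgroups involves common radicals of several forms, and these would detect all linear sections of $V$. We remove this dependence by enlarging the matrix (§3.2).

### 1.4 Results II: the Spanning Theorem

**Theorem B (Spanning Theorem).**

*(i) Fix $*\in\{\le,\lhd,\mathrm{irr}\}$. The zeta functions $\zeta^*$ of graphical group schemes span $\mathcal D$ over $\mathbf Q(X,T)$. Bipartite graphs suffice.*

*(ii) The zeta functions $\zeta^{\mathrm{cc}}$ of Baer group schemes over $\mathbf Z$ span $\mathcal D$.*

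By [RV24], the class counting zeta functions of graphical group schemes span only a line. By (i) and [dSG00], the subgroup zeta function of *any* finitely generated torsion-free nilpotent group is, at almost all primes, a linear combination of subgroup zeta functions of graphical groups.

**Ingredients of the proof.** Adding vertices to a graph specialises a multivariate series at varying powers of $p$. Denef's formula confines all coefficients of this series to a finite-dimensional space. Linear algebra then isolates individual coefficients, and these count realisations of matroids.

### 1.5 Results III: matrices and characters over finite fields

**Theorem C (Support constraints).** *Each of the following families is universal:*

*(i) the numbers of invertible matrices over $\mathbf F_q$ with zeros in prescribed positions;*

*(ii) the numbers of invertible alternating matrices with zeros in prescribed positions;*

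*(iii) for fixed $k\ge3$, the numbers of matrices of rank $k$ with zeros in prescribed positions;*

*(iv) for fixed $k\ge3$, the numbers $\mathrm{ch}_k(\Gamma;q)$.*

*For $k\le2$, the numbers in (iii) are polynomials in $q$.*

The reduction to matroids follows the strategy of [BB03].

A function of the prime $p$ is *PORC* if, for large $p$, it is given by a polynomial on each residue class modulo some fixed integer.

**Theorem D (Generic wildness).** *Fix $k\ge3$. The proportion of graphs $\Gamma$ on $\{1,\dots,n\}$ for which $p\mapsto\mathrm{ch}_k(\Gamma;p)$ is PORC tends to $0$ as $n\to\infty$.*

### 1.6 Outline and notation

In §2, we recall how characters and subgroups are counted in class 2. Theorem A and Corollary 1.1 are proved in §3. Theorems C, B, and D are proved in §4, §5, and §6, respectively. Open problems are listed in §7.

We write $K$ for the fraction field of $\mathfrak O$, $\pi$ for a uniformiser, and $\operatorname{ord}$ for the valuation. A vector over $\mathfrak O$ is *primitive* if it is non-zero modulo $\mathfrak P$. We write $[n]=\{1,\dots,n\}$. The series
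$$\zeta_d(t)=\prod_{i=0}^{d-1}(1-q^it)^{-1}$$
enumerates the sublattices of $\mathfrak O^d$ by index.

## 2 Characters and subgroups in class 2

In this section, $\mathbf G$ is a Baer group scheme over $\mathfrak O$. Both lemmas are standard; cf. [SV14, §2.4] and [GSS88, Lemma 6.1]. For a subset $\Xi\subset C^*\otimes K/\mathfrak O$, let
$$\operatorname{rad}\Xi=\{u\in L_1:\xi([u,L_1])=0\text{ for all }\xi\in\Xi\}.$$

**Lemma 2.1.**

*(i) The irreducible characters of $\mathbf G(\mathfrak O_N)$ fall into classes indexed by the $\xi\in C^*\otimes K/\mathfrak O$ with $\pi^N\xi=0$. The class of $\xi$ consists of $q^{dN}/|L_1:\operatorname{rad}\xi|$ characters, each of degree $|L_1:\operatorname{rad}\xi|^{1/2}$.*

*(ii) If commutators span $C$, then $\zeta^{\mathrm{irr}}=\sum_{\xi}|L_1:\operatorname{rad}\xi|^{-s/2}$, where $\xi$ runs over $C^*\otimes K/\mathfrak O$.*

*Proof.* Fix a character of $K/\mathfrak O$ which is non-trivial on $\pi^{-1}\mathfrak O/\mathfrak O$. Composing with it identifies the elements $\xi$ with the continuous characters $\psi$ of $C$.

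Let $G=\mathbf G(\mathfrak O_N)$, let $Z\le G$ be the preimage of $\operatorname{rad}\xi$, and let $\chi$ be an irreducible character above $\psi$. The identity $\chi(g)=\psi([g,h])\chi(g)$ shows that $\chi$ vanishes outside $Z$. On $Z$, it equals $\chi(1)$ times an extension of $\psi$. Hence $\chi(1)^2=|G:Z|$, and the characters above $\psi$ correspond bijectively to the extensions of $\psi$ to $Z$. This proves (i).

Two extensions differ by a character of the image of $Z$ in $L_1/\pi^NL_1$. Such a character extends to a linear character of $G$, so the characters above $\psi$ are twists of each other. If commutators span $C$, then twisting preserves $\psi$. This proves (ii). ∎

Let $N_k(\Gamma;q)$ be the number of alternating matrices of rank $2k$ over $\mathbf F_q$ whose support lies in the edge set of $\Gamma$. If $\Gamma$ has $d$ vertices, then Lemma 2.1(i) gives
$$\mathrm{ch}_k(\Gamma;q)=q^{d-2k}N_k(\Gamma;q).\tag{2.1}$$

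**Lemma 2.2.** *For $*\in\{\le,\lhd\}$,*
$$\zeta^*=\sum_{(\Lambda_1,\Lambda_2)}|L_1:\Lambda_1|^{-s}\,|C:\Lambda_2|^{d-s}.$$
*The sum runs over sublattices $\Lambda_1\subset L_1$ and $\Lambda_2\subset C$ of finite index with $[\Lambda_1,\Lambda_1]\subset\Lambda_2$, respectively $[\Lambda_1,L_1]\subset\Lambda_2$. For $\mathfrak O=\mathbf Z_p$, the same sums enumerate the open subgroups, respectively the open normal subgroups, of $\mathbf G(\mathbf Z_p)$.*

*Proof.* There are $|\operatorname{Hom}(\Lambda_1,C/\Lambda_2)|=|C:\Lambda_2|^d$ sublattices of $L$ with image $\Lambda_1$ in $L_1$ and intersection $\Lambda_2$ with $C$. They are subalgebras or ideals precisely under the stated conditions.

In the group, these conditions make the preimage of $\Lambda_1$ abelian modulo $\Lambda_2$. As $\Lambda_1$ is free, $C/\Lambda_2$ has $|C:\Lambda_2|^d$ complements in this abelian group. ∎

## 3 A group scheme for each projective scheme

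In this section, we prove Theorem A and Corollary 1.1. After multiplying by monomials, we may assume that $V$ is defined by forms $f_1,\dots,f_r$ of a common degree $m\ge1$. Let $E=R^n$. For a primitive $x\in E\otimes\mathfrak O$, put
$$v_k(x)=\min\{k,\operatorname{ord}f_1(x),\dots,\operatorname{ord}f_r(x)\}.$$
This depends only on the image of $x$ in $\mathbf P^{n-1}(\mathfrak O_k)$.

### 3.1 A linear presentation

Let $A_0$ be the free module of vectors $w=(w_\alpha)$ indexed by the $\alpha\in\mathbf N_0^n$ with $|\alpha|=m$. Let $\nu(x)=(x^\alpha)_\alpha$ be the Veronese vector of $x$. Let $\tilde f_l$ be the linear form on $A_0$ with the same coefficients as $f_l$, so that $\tilde f_l(\nu(x))=f_l(x)$.

Consider the bilinear expressions
$$x_iw_{\gamma+e_j}-x_jw_{\gamma+e_i}\quad(|\gamma|=m-1,\ i<j),\qquad x_i\tilde f_l(w)\quad(i\in[n],\ l\in[r]).$$
They are the coordinates of a map $M_0(x)\colon A_0\to B_0$ which depends linearly on $x$. Write $a_0$ and $b_0$ for the ranks of $A_0$ and $B_0$.

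**Lemma 3.1.** *Let $x$ be primitive. The kernel of $M_0(x)$ over $\mathfrak O_k$ consists of the vectors $\mu\,\nu(x)$ with $\mu\in\mathfrak O_k$ and $\mu f_l(x)=0$ for all $l$. It has order $q^{v_k(x)}$.*

*Proof.* Suppose that $x_i$ is a unit. The first group of equations gives $w_{\gamma+e_j}=(x_j/x_i)w_{\gamma+e_i}$. By induction, it is equivalent to $w=\mu\nu(x)$ for some $\mu$. The second group then says that $\mu f_l(x)=0$ for all $l$. ∎

### 3.2 Enlarging the matrix

Let $H=\operatorname{Hom}(E\otimes E,B_0)$, a free module of rank $c=n^2b_0$. Put
$$A=A_0\oplus(E\otimes H),\qquad B=B_0\oplus(S^2E\otimes H).$$
Define $M(x)\colon A\to B$ by
$$M(x)(w,\,e\otimes\varphi)=\bigl(M_0(x)w+\varphi(x\otimes e),\ xe\otimes\varphi\bigr).$$
Let $a=\operatorname{rk}A=a_0+nc$. We define $\mathbf G$ by $L_1=A\oplus B^*$, $C=E^*$, and
$$\beta\bigl((\alpha,\eta),(\alpha',\eta')\bigr)=\bigl(x\mapsto\eta'(M(x)\alpha)\bigr).$$
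From now on, all modules are tensored with $\mathfrak O$.

Let $\Xi\subset E\otimes K/\mathfrak O$ be a finite submodule. There is a basis $y_1,\dots,y_n$ of $E$ such that $\Xi$ is generated by the elements $\pi^{-\lambda_i}y_i$, where $\lambda_1\ge\dots\ge\lambda_n\ge0$. Put $\delta_i=\lambda_i-\lambda_{i+1}$, with $\lambda_{n+1}=0$. The module $\pi^{\lambda_2}\Xi$ is generated by $\pi^{-\delta_1}y_1$. Hence $\Xi$ determines the image of $y_1$ in $\mathbf P^{n-1}(\mathfrak O_{\delta_1})$.

**Proposition 3.2.** *Let $h_1=2a$, and let $h_i=a+b_0+c\sum_{j=1}^i(n-j+1)$ for $i\ge2$. Then*
$$\log_q|L_1:\operatorname{rad}\Xi|=\sum_{i=1}^nh_i\delta_i-2v_{\delta_1}(y_1).$$

*Proof.* Write $\delta=\delta_1$ and $v=v_\delta(y_1)$. We use the following observation twice. Multiplication by $y_1$ is a split injection $E\to S^2E$, so for $u\in E\otimes H$,
$$y_1u\equiv0\pmod{\mathfrak P^k}\quad\Longrightarrow\quad u\equiv0\pmod{\mathfrak P^k}.\tag{3.1}$$
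The radical is the direct sum of its intersections with $A$ and with $B^*$.

*The intersection with $A$.* It consists of the pairs $(w,u)$ with $M(y_i)(w,u)\equiv0\pmod{\mathfrak P^{\lambda_i}}$ for all $i$. By (3.1) and Lemma 3.1, the condition for $i=1$ says that
$$u\equiv0,\qquad w\equiv\mu\nu(y_1),\qquad \mu f_l(y_1)\equiv0\ \text{ for all }l\pmod{\mathfrak P^{\lambda_1}}.$$
The condition for $i=2$ then makes $w$ a multiple of $\nu(y_2)$ modulo $\mathfrak P^{\lambda_2}$. The vectors $\nu(y_1)$ and $\nu(y_2)$ are linearly independent modulo $\mathfrak P$. Therefore $\mu\in\mathfrak P^{\lambda_2}$.

Conversely, if $\mu\in\mathfrak P^{\lambda_2}$, then the conditions for all $i\ge2$ hold. There are $q^v$ admissible $\mu$ modulo $\mathfrak P^{\lambda_1}$. The index in $A$ is thus $q^{a\lambda_1-v}$.

*The intersection with $B^*$.* It is the annihilator of $\mathcal I/B$, where
$$\mathcal I=B+\sum_i\pi^{-\lambda_i}M(y_i)A\subset B\otimes K.$$
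Its index is therefore $|\mathcal I:B|$.

The projection of $\mathcal I$ to $S^2E\otimes H\otimes K$ is $\bigoplus_{i\le j}\pi^{-\lambda_i}y_iy_j\otimes H$. It contains $S^2E\otimes H$ with index $q^{c\sum_i(n-i+1)\lambda_i}$. We claim that the kernel of this projection is
$$\mathcal I\cap(B_0\otimes K)=\pi^{-\lambda_1}M_0(y_1)A_0+\pi^{-\lambda_2}B_0.\tag{3.2}$$

The first summand clearly lies in $\mathcal I$. For the second, note that
$$M(y_1)(0,y_2\otimes\varphi)-M(y_2)(0,y_1\otimes\varphi)=\bigl(\varphi(y_1\otimes y_2-y_2\otimes y_1),\,0\bigr).$$
As $y_1\otimes y_2-y_2\otimes y_1$ is primitive, these elements exhaust $B_0$ as $\varphi$ varies.

Conversely, every element of $\mathcal I$ lies in $\pi^{-\lambda_1}M(y_1)(w,u)+\pi^{-\lambda_2}B$ for some $(w,u)\in A$. If its second component vanishes, then $u\equiv0\pmod{\mathfrak P^\delta}$ by (3.1). The element then lies in the right-hand side of (3.2), which proves the claim.

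By Lemma 3.1, the lattice (3.2) contains $B_0$ with index $q^{b_0\lambda_2+a_0\delta-v}$. Adding the three exponents gives
$$a\lambda_1+c\sum_i(n-i+1)\lambda_i+b_0\lambda_2+a_0\delta-2v.$$
Substituting $\lambda_j=\sum_{i\ge j}\delta_i$ completes the proof. ∎

### 3.3 Proof of Theorem A

Define
$$S(z,Y)=\sum_{k\ge1}Y^k\sum_{x\in\mathbf P^{n-1}(\mathfrak O_k)}z^{v_k(x)}.$$
We have $z^v=1+(1-z^{-1})\sum_{j=1}^vz^j$. For $1\le j\le k$, each point of $\mathbf P^{n-1}(\mathfrak O_j)$ has $q^{(n-1)(k-j)}$ lifts to $\mathfrak O_k$. Therefore
$$S(z,Y)=\frac{\frac{q^n-1}{q-1}\,Y+(1-z^{-1})\,P_V(zY)}{1-q^{n-1}Y}.\tag{3.3}$$

**Characters and classes.** For $k\ge1$, each $x\in\mathbf P^{n-1}(\mathfrak O_k)$ corresponds to $(1-q^{-1})q^k$ elements $\xi$ with annihilator $\mathfrak P^k$. By Proposition 3.2, the radical of such a $\xi$ has index $q^{2ak-2v_k(x)}$. This index exceeds $1$, so commutators span $C$. Lemma 2.1 yields
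$$\zeta^{\mathrm{irr}}=1+(1-q^{-1})\,S(t^{-1},qt^a),\qquad \zeta^{\mathrm{cc}}=\frac{1+(1-q^{-1})\,S(q^2,q^{d-2a+1}t)}{1-q^dt}.$$
Inserting (3.3) proves (i) and (ii).

**Ideals.** In Lemma 2.2, let $\Xi$ be the annihilator of $\Lambda_2$. The condition on $\Lambda_1$ is then $\Lambda_1\subset\operatorname{rad}\Xi$. Hence
$$\zeta^\lhd=\zeta_d(t)\sum_\Xi|\Xi|^{d-s}\,|L_1:\operatorname{rad}\Xi|^{-s},\qquad |\Xi|=q^{\sum_i i\delta_i}.$$

The number of $\Xi$ with given $\delta_1,\dots,\delta_n$ is $\binom nI q^{\sum_i i(n-i)\delta_i}$. Here $I=\{i<n:\delta_i>0\}$, and $\binom nI$ is the Gaussian multinomial coefficient evaluated at $q^{-1}$; see [Vol10, §3.1].

Suppose that $\delta_1>0$. The group $\mathrm{GL}_n(\mathfrak O)$ acts transitively on the $\binom n1q^{(n-1)\delta_1}$ points of $\mathbf P^{n-1}(\mathfrak O_{\delta_1})$. Each of these points therefore arises from equally many $\Xi$.

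For $i\ge2$, put $Y_i=q^{i(n-i)+di}\,t^{i+h_i}$. Define
$$U_0=\frac1{1-Y_n}\sum_{I\subset\{2,\dots,n-1\}}\binom nI\prod_{i\in I}\frac{Y_i}{1-Y_i}.$$
Define $U_1$ in the same way, with $\binom n{I\cup\{1\}}\big/\binom n1$ in place of $\binom nI$. Separating the cases $\delta_1=0$ and $\delta_1>0$ and applying Proposition 3.2, we obtain
$$\zeta^\lhd=\zeta_d(t)\Bigl(U_0+U_1\,S(t^{-2},\,q^dt^{2a+1})\Bigr).$$
By (3.3), this proves (iii) with
$$U'=\frac{\zeta_d(t)\,U_1\,(1-t^2)}{1-q^{d+n-1}t^{2a+1}}.$$
∎

### 3.4 Proof of Corollary 1.1

**(a) implies (b).** Up to an exponential factor, $\mathrm k(\mathbf G(\mathfrak O_N))$ is the number of solutions of $[u,u']=0$ over $\mathfrak O_N$. It therefore suffices to extend (a) to systems of equations.

Let $f_1,\dots,f_r$ be polynomials in $n$ variables with $z_k$ common zeros over $\mathfrak O_k$. Define $v_k$ as above, and put $u_k=\sum_{x\in\mathfrak O_k^n}q^{v_k(x)}$. The single polynomial $\sum_iy_if_i(x)$ has $q^{(r-1)k}u_k$ zeros over $\mathfrak O_k$. Moreover,
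$$u_k=q^nu_{k-1}+(q^k-q^{k-1})z_k\qquad(k\ge1).$$
Hence $\sum_k z_kT^k$ is rational.

**The remaining implications.** By Theorem A with $R=\mathfrak O$, each of the three hypotheses on zeta functions implies that $P_V$ is rational for every projective $V$ over $\mathfrak O$.

Let $f\in\mathfrak O[x_1,\dots,x_n]$ be non-constant. Forms of large degree on $\mathbf P^n_{\mathbf F_q}$ can be prescribed to first order at all rational points. There are thus forms $Q_0,\dots,Q_n$ over $\mathfrak O$, of a common degree, such that the following holds at each point of $\mathbf P^n(\mathbf F_q)$: the form $Q_0$ does not vanish, and $Q_1/Q_0,\dots,Q_n/Q_0$ reduce to a system of local parameters. By Hensel's lemma, these quotients map each residue class in $\mathbf P^n(\mathfrak O_k)$ bijectively onto $(\mathfrak P/\mathfrak P^k)^n$.

Let $b$ run over representatives of $\mathfrak O_1^n$. Let $V_b$ be defined by the form $Q_0^{\deg f}f(b_1+Q_1/Q_0,\dots,b_n+Q_n/Q_0)$. For $k\ge1$, we then have
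$$\sum_b\#V_b(\mathfrak O_k)=\#\mathbf P^n(\mathbf F_q)\cdot\#\{x\in\mathfrak O_k^n:f(x)=0\}.$$
This proves (a). ∎

## 4 Rank distributions and matroids

In this section, we prove Theorem C. The three preparatory results are used again in §5.

### 4.1 A formula for hypergraphs

As in [RV24], we describe a support constraint by a vector $\mu=(\mu_I)_{I\subset[n]}$ of non-negative integers. The matrices *of shape $\mu$* have $n$ rows. For each $I$, they have $\mu_I$ columns whose support is required to lie in $I$. Let $r_k(\mu;q)$ be the number of matrices of shape $\mu$ and rank $k$ over $\mathbf F_q$.

Let $\Gamma(\mu)$ be the bipartite graph which joins each row to the columns in which it may have a non-zero entry. The alternating matrices supported on $\Gamma(\mu)$ are those of the form $\left(\begin{smallmatrix}0&M\\-M^\top&0\end{smallmatrix}\right)$ with $M$ of shape $\mu$. Hence
$$N_k(\Gamma(\mu);q)=r_k(\mu;q).\tag{4.1}$$

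The *type* of a subspace $U\subset\mathbf F_q^n$ is the function $\kappa(I)=\dim(U\cap\mathbf F_q^I)$ on subsets of $[n]$. Its *rank* is $\kappa([n])=\dim U$. The type is equivalent to the matroid of the coordinate functions on $U$, since the functions indexed by $I$ span a space of dimension $\kappa([n])-\kappa([n]\setminus I)$.

Let $g_\kappa(q)$ be the number of subspaces of type $\kappa$. It counts the points of a locally closed subscheme of a Grassmannian over $\mathbf Z$. Write $\mu\cdot\kappa=\sum_I\mu_I\kappa(I)$.

**Proposition 4.1.** *For $j\le k\le n$, let $c_{k,j}=(-1)^{k-j}X^{\binom{k-j}2}\left[{n-j\atop k-j}\right]_X$. This is a unit of $\mathcal A$, and*
$$r_k(\mu;q)=\sum_{\operatorname{rk}\kappa\le k}c_{k,\operatorname{rk}\kappa}(q)\,q^{\mu\cdot\kappa}\,g_\kappa(q).$$

*Proof.* If $U'$ has type $\kappa$, then exactly $q^{\mu\cdot\kappa}$ matrices of shape $\mu$ have all their columns in $U'$. Möbius inversion in the lattice of subspaces gives the number with column space equal to $U$. Now sum over all $U$ of dimension $k$. A subspace $U'$ of dimension $j$ lies in $\left[{n-j\atop k-j}\right]_q$ of them, each with Möbius function $(-1)^{k-j}q^{\binom{k-j}2}$. ∎

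**Lemma 4.2.** *Let elements $s_\kappa$ of an $\mathcal A$-module be indexed by the types on $[n]$. Then each $s_\kappa$ is an $\mathcal A$-linear combination of the sums $\sum_{\kappa'}X^{\mu\cdot\kappa'}s_{\kappa'}$, as $\mu$ varies.*

*Proof.* In variables $\tau_I$, expand
$$\prod_{I\subset[n]}\ \prod_{0\le l\le n,\ l\ne\kappa(I)}(\tau_I-X^l)=\sum_\mu\gamma_\mu\tau^\mu.$$
At $\tau_I=X^{\kappa'(I)}$, this polynomial vanishes if $\kappa'\ne\kappa$, and it is a unit of $\mathcal A$ if $\kappa'=\kappa$. Take the linear combination with coefficients $\gamma_\mu$. ∎

### 4.2 Plane configurations

The next lemma is a counting version of von Staudt's constructions, which also underlie Mnëv's theorem and [BB03].

**Lemma 4.3.** *Let $Y$ be an affine scheme of finite type over $\mathbf Z$. For all large $n$, there is a set $\mathcal S$ of types of rank $3$ on $[n]$ such that, for all $q$,*
$$\sum_{\kappa\in\mathcal S}g_\kappa(q)=(q-1)^{n-1}\,\#Y(\mathbf F_q).$$

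*Proof.* After introducing further variables, we may assume that $Y$ is defined by equations of the forms $z+z'=z''$, $zz'=z''$, and $z=1$. We describe a list of points of $\mathbf P^2(\mathbf F_q)$ by collinearity and non-collinearity conditions.

The first four points are required to be in general position. Using $\mathrm{PGL}_3(\mathbf F_q)$, we move them to the affine points $o=(0,0)$ and $\iota=(1,1)$ and to the horizontal and vertical points at infinity. Add the point at infinity of the line $o\iota$. The horizontal line, the vertical line, and the line of slope one through any affine point of the list are now joins of two distinct points of the list.

For each variable $z$, add a point $(z,0)$, required to lie on the horizontal axis but not at infinity. Add $(z,z)$ as the intersection of the vertical through $(z,0)$ with $o\iota$. Add $(1,z)$ as the intersection of the horizontal through $(z,z)$ with the vertical through $\iota$. Then impose the equations as follows.

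- For $z=1$, require $(z,0)$ to lie on the vertical through $\iota$.
- For $z+z'=z''$, add the intersection $(z+z',z')$ of the line of slope one through $(z,0)$ with the horizontal through $(z',z')$. Require it to lie on the vertical through $(z'',0)$.
- For $zz'=z''$, add the intersection $(z',zz')$ of the line through $o$ and $(1,z)$ with the vertical through $(z',0)$. Require it to lie on the horizontal through $(z'',z'')$.

For all values of the variables, each line used joins two distinct points, and any two lines being intersected are distinct. The configurations modulo $\mathrm{PGL}_3(\mathbf F_q)$ therefore correspond bijectively to $Y(\mathbf F_q)$. Repeating a point makes the length $n$ of the list as large as desired.

Choose representing vectors for the points and regard them as the columns of a $3\times n$ matrix. There are $(q-1)^{n-1}|\mathrm{GL}_3(\mathbf F_q)|\,\#Y(\mathbf F_q)$ such matrices. The conditions imposed depend only on the type of the row space, and each row space arises from $|\mathrm{GL}_3(\mathbf F_q)|$ matrices. ∎

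### 4.3 Proof of Theorem C

Every scheme of finite type is a finite disjoint union of locally closed affine subschemes. By Lemma 4.3, it thus suffices to express $g_\kappa$ for types $\kappa$ of rank $3$ on $[n]$, with $n$ large.

Let $3\le k\le n$. By Proposition 4.1 and Lemma 4.2, $g_\kappa$ is an $\mathcal A$-linear combination of the functions $r_k(\mu;q)$. This proves (iii), and (iv) follows from (2.1) and (4.1).

For (i), take $k=n$. Let $m=\sum_I\mu_I$. If $m<n$, then $r_n(\mu;q)=0$. Otherwise, append $m-n$ unconstrained rows. The resulting square pattern supports exactly
$$r_n(\mu;q)\prod_{i=n}^{m-1}(q^m-q^i)$$
invertible matrices, and the product is the value of a unit of $\mathcal A$. This proves (i). Part (ii) follows from (i) and (4.1).

Finally, suppose that $\kappa$ has rank $1$ or $2$ and that exactly $n'$ coordinate functions are non-zero. In rank $1$, we have $g_\kappa=(q-1)^{n'-1}$. In rank $2$, with $l\ge2$ classes of proportional coordinate functions, we have
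$$g_\kappa=\frac{(q-1)^{n'}(q+1)q\cdots(q+2-l)}{|\mathrm{GL}_2(\mathbf F_q)|}.$$
Both are polynomials in $q$. The last assertion now follows from Proposition 4.1. ∎

## 5 Spanning the space of Denef families

In this section, we prove Theorem B. Throughout, $\mathfrak O=\mathbf Z_p$, and we write $X$ for $p$ and $T$ for $t$.

Let $\mathcal K=\mathbf Q(X)$. Let $\mathcal N$ be the $\mathcal K$-span of the functions $p\mapsto\#Y(\mathbf F_p)$, modulo functions that vanish for almost all $p$. Comparing coefficients of powers of $T$ shows that $\mathcal D=\mathcal N\otimes_{\mathcal K}\mathcal K(T)$. Expansion in $T$ embeds $\mathcal D$ into $\mathcal N((T))$.

By Lemma 4.3, a subspace of $\mathcal D$ which contains every $g_\kappa$ is all of $\mathcal D$.

### 5.1 Extracting coefficients

**Lemma 5.1.** *Let $F_1,\dots,F_r\in\mathbf Z[x_1,\dots,x_N]$. There is a finite-dimensional subspace of $\mathcal N$ which contains the Haar measure of every subset of $\mathbf Z_p^N$ defined by a finite Boolean combination of conditions $\operatorname{ord}F_i(x)\ge w$ with $w\in\mathbf N_0$.*

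*Proof.* We may assume that all $F_i$ are non-zero. Denef's formula in several variables ([Den87, Theorem 3.1]; see [dSG00, §3]) states the following. A resolution of $\prod_iF_i$ provides a finite set $J$, schemes $E_I$ for $I\subset J$, and integers $\nu_j\ge1$ and $N_{ij}\ge0$ such that, for almost all $p$,
$$\int_{\mathbf Z_p^N}\prod_i|F_i|^{s_i}\,dx=p^{-N}\sum_{I\subset J}\#E_I(\mathbf F_p)\prod_{j\in I}\frac{p-1}{p^{\nu_j+\sum_iN_{ij}s_i}-1}.$$
Set some of the $s_i$ equal to zero and compare coefficients of the remaining $p^{-s_i}$. Every set on which some of the $F_i$ have prescribed valuations then has measure in the span of the $\#E_I$. The claim follows by inclusion–exclusion. ∎

The matrices whose rows generate a given sublattice of index $p^w$ in $\mathbf Z_p^n$ form a set of measure $p^{-nw}\prod_{i=1}^n(1-p^{-i})$. Lemma 5.1 therefore also applies to numbers of lattices, or of pairs of lattices, of given index. The conditions on them must be expressible by valuations of a fixed finite set of polynomials in the entries of basis matrices.

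**Lemma 5.2.** *Let $\mathcal N_0\subset\mathcal N$ be finite-dimensional, and let $\Phi\in\mathcal N_0[Y_1,\dots,Y_r][[T]]$. Suppose that*
$$\Phi_\mu=\Phi(X^{\mu_1},\dots,X^{\mu_r},T)$$
*belongs to $\mathcal D$ for all $\mu\in\mathbf N_0^r$. Let $\Psi$ be the coefficient in $\Phi$ of a monomial in the $Y_i$. If $\Psi\in\mathcal D$, then $\Psi$ is a $\mathcal K(T)$-linear combination of the $\Phi_\mu$.*

*Proof.* Write $\Phi=\sum_{i=1}^ln_i\Phi^i$, where $n_1,\dots,n_l$ is a basis of $\mathcal N_0$. Extending this basis to one of $\mathcal N$ shows that $\Psi$ and all $\Phi_\mu$ have coordinate vectors in $\mathcal K(T)^l$.

It suffices to show that each linear form on $\mathcal K(T)^l$ which kills all $\Phi_\mu$ also kills $\Psi$. After scaling, the coefficients $\lambda_i$ of such a form lie in $\mathcal K[T]$. The coefficient of each power of $T$ in $\sum_i\lambda_i\Phi^i$ is a polynomial in the $Y_j$ over $\mathcal K$. It vanishes at all points $(X^{\mu_1},\dots,X^{\mu_r})$, so it is zero. Thus $\sum_i\lambda_i\Phi^i=0$, and the form kills $\Psi$. ∎

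### 5.2 Representations

For a finite subgroup $U\subset(\mathbf Q_p/\mathbf Z_p)^n$ and $I\subset[n]$, let $U_I$ be the subgroup of elements supported in $I$. Define
$$\Phi=\sum_UT^{\log_p|U|}\prod_{I\subset[n]}Y_I^{\log_p|U_I|}.$$

**Proposition 5.3.** *The representation zeta function of $\mathbf G_{\Gamma(\mu)}$ is $\Phi_\mu/\zeta_n(T)$.*

*Proof.* The elements $\xi$ in Lemma 2.1 are the matrices $M$ of shape $\mu$ over $\mathbf Q_p/\mathbf Z_p$. Let $\operatorname{col}M$ be the group generated by the columns of $M$. The radical of $\xi$ has index $|\operatorname{col}M|^2$, so $\zeta^{\mathrm{irr}}=\sum_M|\operatorname{col}M|^{-s}$.

Exactly $\prod_I|U_I|^{\mu_I}$ of these matrices satisfy $\operatorname{col}M\subset U$. Therefore
$$\Phi_\mu=\sum_M\ \sum_{U\supset\operatorname{col}M}|U|^{-s}=\zeta^{\mathrm{irr}}\,\zeta_n(T).$$
The last step uses that the quotient of $(\mathbf Q_p/\mathbf Z_p)^n$ by a finite subgroup is again isomorphic to $(\mathbf Q_p/\mathbf Z_p)^n$. ∎

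*Proof of Theorem B(i) for $\zeta^{\mathrm{irr}}$.* Let $\Lambda\subset\mathbf Z_p^n$ be the annihilator of $U$. Then $|U_I|$ is the index of the projection of $\Lambda$ to $\mathbf Z_p^I$. So $\log_p|U_I|$ is the least valuation of a maximal minor of the columns indexed by $I$ in a basis matrix of $\Lambda$. By Lemma 5.1, the coefficients of $\Phi$ lie in a finite-dimensional subspace of $\mathcal N$. By Proposition 5.3, each $\Phi_\mu$ lies in $\mathcal D$.

Let $\kappa$ be a type, and suppose that $\log_p|U_I|=\kappa(I)$ for all $I$. The $i$th coordinate projection of $U$ has order $p^{\kappa([n])-\kappa([n]\setminus\{i\})}\le p$. Hence $pU=0$, and $U$ is a subspace of type $\kappa$ of $(p^{-1}\mathbf Z_p/\mathbf Z_p)^n$.

The coefficient of $\prod_IY_I^{\kappa(I)}$ in $\Phi$ is therefore $g_\kappa T^{\operatorname{rk}\kappa}$. By Lemma 5.2, $g_\kappa$ lies in the span of the $\Phi_\mu$. ∎

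### 5.3 Subgroups and normal subgroups

*Proof of Theorem B(i) for $\zeta^\le$ and $\zeta^\lhd$.* Fix $*\in\{\le,\lhd\}$. Let $\mathcal W\subset\mathcal D$ be the span of the functions $\zeta^*$ of bipartite graphs. Graphs without edges show that $1\in\mathcal W$.

*Step 1: isolated vertices.* Let $\Gamma$ be bipartite with $d$ vertices. Summing over the pairs in Lemma 2.2, with $|L_1:\Lambda_1|=p^w$ and $|C:\Lambda_2|=p^u$, define
$$\Phi(Y,T)=\sum_{(\Lambda_1,\Lambda_2)}T^w\,(X^dYT)^u.$$
Let $M_2$ be a basis matrix of $\Lambda_2$. A row vector $c$ lies in $\Lambda_2$ if and only if all entries of $c\cdot\operatorname{adj}(M_2)$ have valuation at least $u$. By Lemma 5.1, the coefficients of $\Phi$ thus lie in a finite-dimensional subspace of $\mathcal N$.

Adding $j$ isolated vertices replaces $L_1$ by $L_1\oplus\mathbf Z_p^j$. The condition in Lemma 2.2 only involves the projection of a lattice to $L_1$. The lattices which project onto a given $\Lambda_1$ contribute $|L_1:\Lambda_1|^{-s}\zeta_j(X^dT)$. Hence the enlarged graph has zeta function
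$$\zeta_j(X^dT)\,\Phi(X^j,T).$$
In particular, $\Phi(X^j,T)\in\mathcal W$ for all $j\ge0$.

*Step 2: the coefficient of $Y$.* Sublattices $\Lambda_2$ of index $p$ correspond to non-zero alternating forms over $\mathbf F_p$ supported on $\Gamma$, up to scalars. Fix such a form, of rank $2k$. We claim that the admissible $\Lambda_1$ have generating function $\zeta_d(T)J_k$, where $J_k\in\mathcal K[T]$ does not depend on $d$.

If $*$ is $\lhd$, then $\Lambda_1$ must lie in the preimage of the radical of the form. So $J_k=T^{2k}$.

If $*$ is $\le$, then the reduction of $\Lambda_1$ modulo $p$ must be totally isotropic. Splitting off the radical as in Step 1 reduces us to the case $d=2k$, because $\zeta_d(T)=\zeta_{2k}(T)\,\zeta_{d-2k}(X^{2k}T)$. By Möbius inversion, the lattices which reduce onto a given subspace of dimension $j$ have generating function $\zeta_{2k}(T)\,T^{2k-j}\prod_{i<j}(1-X^iT)$. Thus
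$$J_k=\sum_{j=0}^k\sigma_{k,j}(X)\,T^{2k-j}\prod_{i=0}^{j-1}(1-X^iT).$$
Here $\sigma_{k,j}$ is the polynomial which counts the totally isotropic $j$-dimensional subspaces of a symplectic space of dimension $2k$.

Put $J_0=1$. In both cases, the order of $J_k$ at $T=0$ is strictly increasing in $k$. The coefficient of $Y$ in $\Phi$ is
$$\frac{X^dT\,\zeta_d(T)}{X-1}\sum_{k\ge1}N_k(\Gamma;p)\,J_k,$$
which belongs to $\mathcal D$. By Lemma 5.2 and since $1\in\mathcal W$, we conclude that $\sum_{k\ge0}N_k(\Gamma;p)J_k\in\mathcal W$.

*Step 3: matroids.* Take $\Gamma=\Gamma(\mu)$. By (4.1) and Proposition 4.1,
$$\sum_\kappa X^{\mu\cdot\kappa}\Bigl(\sum_{k=\operatorname{rk}\kappa}^nc_{k,\operatorname{rk}\kappa}\,J_k\Bigr)g_\kappa\in\mathcal W\qquad\text{for all }\mu.$$
The inner sum is non-zero, since the $J_k$ have distinct orders. Lemma 4.2 now shows that $g_\kappa\in\mathcal W$ for every $\kappa$. ∎

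### 5.4 Conjugacy classes

*Proof of Theorem B(ii).* By resolution of singularities over $\mathbf Q$, the space $\mathcal N$ is spanned by the functions $\#V(\mathbf F_p)$, where $V$ is projective over $\mathbf Z$ with smooth generic fibre of some pure dimension $e$. For almost all $p$, Hensel's lemma gives
$$P_V(T)=\#V(\mathbf F_p)\,\frac{T}{1-p^eT}.$$
By Theorem A(i), $\#V(\mathbf F_p)$ is a linear combination of $1$ and one class counting zeta function. The additive group scheme accounts for $1$. ∎

## 6 Random graphs

In this section, we prove a stronger form of Theorem D. It states that every Galois representation which appears in some point count appears in the character counts of almost all graphs.

Fix a prime $\ell$. For a scheme $Y$ of finite type over $\mathbf Z$, consider the virtual representation $\sum_i(-1)^iH^i_c(Y_{\overline{\mathbf Q}},\overline{\mathbf Q}_\ell)$ of $\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$. Its trace at a geometric Frobenius element is $\#Y(\mathbf F_p)$ for almost all $p$. By Chebotarev's theorem and the linear independence of irreducible characters, this function of $p$ determines the virtual representation; see [Ser12].

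Let $\rho$ be an irreducible $\ell$-adic representation. Its Tate twists are pairwise non-isomorphic. For an integral combination $f$ of point counts, put
$$\phi_\rho(f)=\sum_jm_jX^j\in\mathbf Z[X^{\pm1}],$$
where $m_j$ is the multiplicity of $\rho(-j)$ in the virtual representation of $f$. The map $\phi_\rho$ is $\mathbf Z[X]$-linear.

**Theorem 6.1.** *Let $k\ge3$, and suppose that $\phi_\rho(\#Y)\ne0$ for some $Y$. Then the proportion of graphs $\Gamma$ on $[n]$ with $\phi_\rho(N_k(\Gamma))\ne0$ tends to $1$ as $n\to\infty$.*

*Proof.* Let $F$ be a graph without isolated vertices. Let $t_F(q)$ count the alternating matrices of rank $2k$ whose support is exactly the edge set of $F$. Then $N_k(\Gamma)=\sum_Ft_F$, where $F$ runs over the subgraphs of $\Gamma$ without isolated vertices.

Suppose that $F$ has $v$ vertices. A spanning forest of $F$ has $e\ge v/2$ edges. Choose a root in each tree and rescale the basis vectors belonging to the other vertices. There is a unique such rescaling which makes the entries on the forest equal to $1$. Thus $t_F$ is $(q-1)^e$ times a point count, and $\phi_\rho(t_F)$ vanishes to order at least $v/2$ at $X=1$.

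By Theorem C(iv) and (2.1), some $\phi_\rho(t_F)$ is non-zero. Let $j$ be the least order of vanishing at $X=1$ that occurs. Let $c(F)\in\mathbf Z$ be the coefficient of $(X-1)^j$ in $\phi_\rho(t_F)$. If $c(F)\ne0$, then $F$ has at most $2j$ vertices and at least one edge.

The coefficient of $(X-1)^j$ in $\phi_\rho(N_k(\Gamma))$ is $\sum_{F\subset\Gamma}c(F)$. This is a multilinear polynomial in the indicator variables of the edges. For large $n$, its degree $D\ge1$ does not depend on $n$. Vertex-disjoint copies of a suitable $F$ provide at least $\lfloor n/2j\rfloor$ monomials of degree $D$ with non-zero coefficients, in pairwise disjoint sets of variables.

We use the polynomial Littlewood–Offord theorem [MNV16]. It states that a multilinear integer polynomial of fixed degree $D$ with $r$ such monomials vanishes at a uniformly random $0$–$1$ vector with probability tending to $0$ as $r\to\infty$. The claim follows. ∎

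*Proof of Theorem D.* Let $\rho$ be the two-dimensional irreducible representation of the Galois group of $x^3-2$. For $Y=\operatorname{Spec}\mathbf Z[x]/(x^3-2)$, we have $\phi_\rho(\#Y)=1$.

A PORC function is a linear combination of products of Dirichlet characters and powers of $p$. Its virtual representation therefore has only one-dimensional constituents, and $\phi_\rho$ vanishes on it. Now apply Theorem 6.1 and (2.1). ∎

## 7 Open problems

Theorem A holds over every compact DVR, but it does not cover $\zeta^\le$ and its groups are not graphical. Theorem B covers both, at the cost of finitely many primes and of taking linear combinations.

**Question 7.1.** Does Theorem A have an analogue for subgroup zeta functions, or for the representation zeta functions of graphical groups?

For bipartite graphs, Theorem C locates the transition from polynomial to universal behaviour between the character degrees $q^2$ and $q^3$.

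**Question 7.2.** Are the numbers $\mathrm{ch}_2(\Gamma;q)$ universal as $\Gamma$ ranges over all graphs?

Theorem D concerns characters only.

**Question 7.3.** Are $\zeta^\le$ and $\zeta^\lhd$ non-uniform for almost all graphs?

## References

[BB03] P. Belkale and P. Brosnan, *Matroids, motives, and a conjecture of Kontsevich*, Duke Math. J. 116 (2003).

[Den87] J. Denef, *On the degree of Igusa's local zeta function*, Amer. J. Math. 109 (1987).

[dS01] M. du Sautoy, *A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups*, Israel J. Math. 126 (2001).

[dSG00] M. du Sautoy and F. Grunewald, *Analytic properties of zeta functions and subgroup growth*, Ann. of Math. 152 (2000).

[dSL26] M. du Sautoy and S. Lee, *Non-PORC ideal counting in two-generator free nilpotent Lie rings*, arXiv:2611.37339.

[GSS88] F. Grunewald, D. Segal, and G. Smith, *Subgroups of finite index in nilpotent groups*, Invent. Math. 93 (1988).

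[HP11] Z. Halasi and P. P. Pálfy, *The number of conjugacy classes in pattern groups is not a polynomial function*, J. Group Theory 14 (2011).

[Igu00] J. Igusa, *An introduction to the theory of local zeta functions*, Amer. Math. Soc., 2000.

[KLM14] A. J. Klein, J. B. Lewis, and A. H. Morales, *Counting matrices over finite fields with support on skew Young diagrams and complements of Rothe diagrams*, J. Algebraic Combin. 39 (2014).

[MNV16] R. Meka, O. Nguyen, and V. Vu, *Anti-concentration for polynomials of independent random variables*, Theory Comput. 12 (2016).

[Rei13] M. Reineke, *Every projective variety is a quiver Grassmannian*, Algebr. Represent. Theory 16 (2013).

[Ros18] T. Rossmann, *The average size of the kernel of a matrix and orbits of linear groups*, Proc. Lond. Math. Soc. 117 (2018).

[Ros22] T. Rossmann, *Enumerating conjugacy classes of graphical groups over finite fields*, arXiv:2107.05564.

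[Ros24] T. Rossmann, *On the enumeration of orbits of unipotent groups over finite fields*, arXiv:2208.04646.

[RV24] T. Rossmann and C. Voll, *Groups, graphs, and hypergraphs: average sizes of kernels of generic matrices with support constraints*, arXiv:1908.09589.

[Ser12] J.-P. Serre, *Lectures on $N_X(p)$*, CRC Press, 2012.

[Ste98] J. R. Stembridge, *Counting points on varieties over finite fields related to a conjecture of Kontsevich*, Ann. Comb. 2 (1998).

[SV14] A. Stasinski and C. Voll, *Representation zeta functions of nilpotent groups and generating functions for Weyl groups of type B*, Amer. J. Math. 136 (2014).

[Vol05] C. Voll, *Functional equations for local normal zeta functions of nilpotent groups*, Geom. Funct. Anal. 15 (2005).

[Vol10] C. Voll, *Functional equations for zeta functions of groups and rings*, Ann. of Math. 172 (2010).
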